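\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\QED}{\begin{flushright}Q.E.D.\end{flushright}}
\title{\bf A short proof of the Harnack estimate for the Yamabe flow
on CR 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Yamabe flow on a closed spherical $CR$ three-manifold, starting
from a contact form with zero torsion and positive Tanaka-Webster curvature.
We show that this flow is an ordinary differential equation in at most two
variables. The Harnack estimate of Chang and Cheng follows directly, with a
better constant.
\end{abstract}

\section{Introduction}

Let $M$ be a closed $CR$ manifold of dimension 3. Each contact form $\theta$
on $M$ has a Tanaka-Webster curvature $W$ ([Ta],[We]), and the $CR$ Yamabe
problem, posed by Jerison and Lee ([JL]), asks for a $\theta$ whose curvature
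is constant. The corresponding evolution equation is the (unnormalized) Yamabe
flow
\begin{equation}\label{flow}
\partial_t\theta_{(t)}=-2W_{(t)}\theta_{(t)}.
\end{equation}
For this flow, Chang and Cheng ([CC]) introduced the Harnack quantity
\begin{equation}\label{Z}
Z(\theta,\eta)=2\Delta_bW+W^2+\frac{W}{t}+\langle\nabla_bW,\eta\rangle
+\frac18W|\eta|^2 .
\end{equation}
Here $\eta$ is a Legendrian vector field, that is, a section of the contact
bundle $\xi$, and all terms are taken with respect to $\theta=\theta_{(t)}$
(see section 2 for the notation). Their main theorem states that $Z\geq0$
under the hypotheses below. In section 4 we prove it in a stronger form.

\medskip

\noindent{\bf Theorem A}: {\it Let $(M,\xi,J)$ be a closed spherical $CR$
3-manifold, and let $(J,\hat\theta)$ be a positive pseudohermitian structure
with zero torsion and positive Tanaka-Webster curvature. Let $\theta_{(t)}$,
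$0\leq t<t_*$, be a smooth solution of \eqref{flow} with
$\theta_{(0)}=\hat\theta$. Then for $0<t<t_*$ and every Legendrian vector
field $\eta$,}
\begin{equation}\label{A}
Z(\theta,\eta)\geq\frac{5W}{6t}>0 .
\end{equation}

Integration along paths gives the Harnack inequality. In [CC] it appears with
the exponent $-2$ in place of $-1/3$.

\medskip

\noindent{\bf Theorem B}: {\it In the situation of Theorem A, let
$x_1,x_2\in M$ and $0<t_1<t_2<t_*$. Then
\begin{equation}\label{B}
\frac{W(x_2,t_2)}{W(x_1,t_1)}\geq\Big(\frac{t_2}{t_1}\Big)^{-1/3}
\exp\Big(-\frac{L}{16}\Big),
\end{equation}
where $L$ is the infimum of
$\int_{t_1}^{t_2}|\dot\gamma|^2_{J,\theta_{(t)}}\,dt$ over Legendrian paths
$\gamma:[t_1,t_2]\to M$ from $x_1$ to $x_2$.}

\medskip

The proof rests on one fact: for a torsion-free form on a spherical manifold,
$\Delta_bW$ and $|\nabla_bW|^2$ are polynomials in $W$. At time $0$, this
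shows that the solution is $\hat\theta/(a(t)+b(t)\hat W)$, which is again
torsion-free. At time $t$, it makes \eqref{A} an inequality between values of
$W$, and turns the heat equation for $W$ into a Riccati equation that yields
this inequality. In section 5 we give examples with nonconstant curvature.

The proof in [CC] follows the method of Hamilton ([H1],[H2]) and Chow ([Ch]).
It computes the evolution of $Z$ and applies the maximum principle, after
extending $\eta$ suitably near a first zero of $Z$. It also needs the torsion
to remain zero, and derives this from uniqueness for a tensor equation
involving a Folland-Stein operator (see also section 2 of [CCC]). Chang, Chiu
and Wu ([CCW]) later obtained another inequality of Li-Yau-Hamilton type for
such initial data and applied it to the convergence of the normalized flow. We
use no result of these papers, and we need the evolution equation of neither
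$Z$ nor the torsion.

Two of our ingredients are known in other settings. The polynomial identities
of Lemma 3.1 are the pseudohermitian form of those for Calabi's extremal
metrics on surfaces, called HCMU metrics ([Cal]; see section 1 and Proposition
3.1 of [CWX], where the factored cubic also appears). Solving an equation with
quadratic nonlinearity on a finite-dimensional invariant space of functions is
the method of King ([Ki]) and Galaktionov ([Ga]).

\section{Basic formulas for the flow}

We use the conventions of [CC]. Working on one component at a time, we assume
that $M$ is connected. Given a positive pseudohermitian structure
$(J,\theta)$, let $T$ be the characteristic vector field of $\theta$. Choose
locally $Z_1$ with $JZ_1=iZ_1$ such that the coframe
$\{\theta,\theta^1,\theta^{\bar1}\}$ dual to $\{T,Z_1,Z_{\bar1}\}$ satisfies
$d\theta=i\theta^1\wedge\theta^{\bar1}$. The purely imaginary connection form
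$\omega_1{}^1$, the torsion $A_{11}$ and the curvature $W$ are determined by
\[
d\theta^1=\theta^1\wedge\omega_1{}^1+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},
\qquad
d\omega_1{}^1\equiv W\theta^1\wedge\theta^{\bar1}\pmod\theta .
\]
Indices after a comma denote covariant derivatives, with $0$ standing for $T$.
Thus $f_{,1\bar1}=Z_{\bar1}Z_1f-\omega_1{}^1(Z_{\bar1})Z_1f$. We put
\[
\nabla_bf=f_{,\bar1}Z_1+f_{,1}Z_{\bar1},\qquad
\Delta_bf=f_{,1\bar1}+f_{,\bar11}.
\]
The Levi form $\langle\,,\rangle=\langle\,,\rangle_{J,\theta}$ on $\xi$ is
normalized by $\langle\nabla_bf,\eta\rangle=\eta f$, so that
$|\nabla_bf|^2=2f_{,1}f_{,\bar1}$ for real $f$. At a minimum point of $f$ we
have $\nabla_bf=0$ and $\Delta_bf\geq0$.

We quote three standard facts. First, the commutation relations and the
Bianchi identity ([L2]) read
\begin{gather}
f_{,1\bar1}-f_{,\bar11}=if_{,0},\qquad
f_{,01}-f_{,10}=A_{11}f_{,\bar1},\label{comm}\\
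f_{,11\bar1}-f_{,1\bar11}=if_{,10}+Wf_{,1},\label{ricci}\\
W_{,0}=A_{11,\bar1\bar1}+A_{\bar1\bar1,11}.\label{bianchi}
\end{gather}
Second, if $J$ is spherical, its Cartan tensor vanishes. By Lemma 2.2 of [CL],
this means that for every contact form
\begin{equation}\label{cartan}
\frac16W_{,11}+\frac i2WA_{11}-A_{11,0}-\frac{2i}{3}A_{11,\bar11}=0 .
\end{equation}
Third, let $\theta=u^{-1}\hat\theta$ with $u>0$, and take
$Z_1=u^{1/2}\hat Z_1$. Then
\begin{align}
A_{11}&=u\hat A_{11}-iu_{,11},\label{transA}\\
W&=2\hat\Delta_bu-3u^{-1}|\hat\nabla_bu|^2+\hat Wu,\label{transW}
\end{align}
where all derivatives and norms on the right refer to $\hat\theta$. These are
the transformation laws in section 5 of [L1], with the conformal factor
$e^{2\lambda}$ written as $u^{-1}$.

\medskip

\noindent{\bf Lemma 2.1.} {\it The family $\theta_{(t)}=u^{-1}\hat\theta$
solves \eqref{flow} if and only if
\begin{equation}\label{F}
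\partial_tu=F(u),\qquad
F(u):=4u\hat\Delta_bu-6|\hat\nabla_bu|^2+2\hat Wu^2 .
\end{equation}
In this case}
\begin{equation}\label{heat}
\partial_tW=4\Delta_bW+2W^2 .
\end{equation}

\noindent{\bf Proof}: Equation \eqref{flow} says that $\partial_tu=2Wu$, and
$2Wu=F(u)$ by \eqref{transW}. To check \eqref{heat} at a time $t_0$, take
$\theta_{(t_0)}$ as the background form. Then $u=1$ and $\partial_tu=2W$ at
$t_0$, and the $t$-derivative of \eqref{transW} is \eqref{heat}.
\QED

\noindent{\bf Lemma 2.2.} {\it Let $u,v$ be smooth solutions of \eqref{F} on
$M\times[0,t_1]$, with $u>0$. If $u=v$ at $t=0$, then $u=v$ throughout.}

\medskip

\noindent{\bf Proof}: Put $k=4\hat\Delta_bv+2\hat W(u+v)$ and fix a constant
$K>\max k$. The function $\psi=e^{-Kt}(u-v)$ satisfies
\[
\partial_t\psi=4u\hat\Delta_b\psi
-6\langle\hat\nabla_b(u+v),\hat\nabla_b\psi\rangle_{J,\hat\theta}+(k-K)\psi .
\]
A positive maximum of $\psi$ would occur at some $t>0$. There the left side
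would be nonnegative and the right side negative. So $\psi\leq0$, and likewise
$-\psi\leq0$.
\QED

\section{The Harnack quantity of a torsion-free form}

We first consider a single contact form. Write $W_-=\min_MW$ and
$W_+=\max_MW$.

\medskip

\noindent{\bf Lemma 3.1.} {\it Suppose $J$ is spherical and $\theta$ has zero
torsion. Then $W_{,11}=0$, and there are constants $c,d$ such that
\begin{equation}\label{poly}
\Delta_bW=c-W^2,\qquad |\nabla_bW|^2=d+cW-\frac13W^3 .
\end{equation}
Moreover, $c\geq0$ and $d=-\frac13W_-W_+(W_-+W_+)$.}

\medskip

\noindent{\bf Proof}: By \eqref{bianchi} and \eqref{cartan}, $W_{,0}=0$ and
$W_{,11}=0$. So \eqref{comm} gives $W_{,10}=0$ and
$W_{,1\bar1}=W_{,\bar11}=\frac12\Delta_bW$. Now \eqref{ricci} with $f=W$
becomes
\[
(\Delta_bW+W^2)_{,1}=0 .
\]
A real function $f$ with $f_{,1}=0$ is constant, since $f_{,\bar1}=0$ by
conjugation and then $f_{,0}=0$ by \eqref{comm}. This proves the first
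identity. The second follows in the same way from
\[
(|\nabla_bW|^2)_{,1}=2W_{,1}W_{,\bar11}=(c-W^2)W_{,1}
=\Big(cW-\frac13W^3\Big)_{,1}.
\]

Evaluating the first identity at a minimum point of $W$ gives $c\geq0$. By the
second, $W_-$ and $W_+$ are roots of $P(s)=d+cs-\frac13s^3$. If they coincide,
the root is at least double, because then $P'(W)=\Delta_bW=0$. The three roots
of $P$ add up to zero, so
\[
P(s)=-\frac13(s-W_-)(s-W_+)(s+W_-+W_+),
\]
and $d=P(0)$ has the stated value.
\QED

Suppose in addition that $W>0$. Complete the square in \eqref{Z} and insert
\eqref{poly}. The constant $c$ cancels:
\begin{align}
Z(\theta,\eta)-\frac W8\Big|\eta+\frac{4\nabla_bW}{W}\Big|^2
&=\frac Wt+2\Delta_bW+W^2-\frac{2|\nabla_bW|^2}{W}\nonumber\\
&=\frac Wt-\frac{W^2}{3}-\frac{2d}{W}.\label{exact}
\end{align}
Since $W_+\geq W\geq W_->0$, we have $-2d\geq\frac13W_-W^2$. Hence
\begin{equation}\label{lower}
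Z(\theta,\eta)\geq W\Big(\frac1t-\frac{W-W_-}{3}\Big).
\end{equation}

To use this along the flow, we must know that the torsion stays zero. We see
this by solving the flow.

\medskip

\noindent{\bf Lemma 3.2.} {\it In the situation of Theorem A, for each $t<t_*$
there are real numbers $a(t),b(t)$ such that
\[
\theta_{(t)}=\frac{\hat\theta}{a(t)+b(t)\hat W}.
\]
In particular, $\theta_{(t)}$ has zero torsion.}

\medskip

\noindent{\bf Proof}: Let $V$ be the real span of the functions $1$ and
$w=\hat W$, and let $\hat c,\hat d$ be the constants of Lemma 3.1 for
$\hat\theta$. By \eqref{poly},
\begin{align*}
F(a+bw)&=4b(a+bw)(\hat c-w^2)-6b^2\Big(\hat d+\hat cw-\frac13w^3\Big)
+2w(a+bw)^2\\
&=(4\hat c\,ab-6\hat d\,b^2)+2(a^2-\hat c\,b^2)\,w .
\end{align*}
So $F$ restricts to a quadratic vector field on the finite-dimensional space
$V$. Let $v:[0,\tau)\to V$ be its maximal integral curve with $v(0)=1$.

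Write $\theta_{(t)}=u^{-1}\hat\theta$. Both $u$ and $v$ solve \eqref{F}, so
$u=v$ for $t<\min(\tau,t_*)$ by Lemma 2.2. If $\tau<t_*$, then $v=u$ would
stay bounded in $V$ as $t\to\tau$, contradicting maximality. Thus
$u(\cdot,t)\in V$ for all $t<t_*$. Finally $u_{,11}=b\hat W_{,11}=0$ by Lemma
3.1, and \eqref{transA} gives $A_{11}=0$.
\QED

\section{The Harnack inequality: proofs of Theorems A and B}

In view of \eqref{lower}, it remains to keep $W$ positive and to bound its
oscillation.

\medskip

\noindent{\bf Lemma 4.1.} {\it In the situation of Theorem A, $W>0$ and
$W_+-W_-\leq\frac1{2t}$ for $0<t<t_*$.}

\medskip

\noindent{\bf Proof}: By Lemma 3.2, we may apply Lemma 3.1 to each
$\theta_{(t)}$. Then \eqref{heat} becomes
\begin{equation}\label{riccati}
\partial_tW=4c(t)-2W^2,
\end{equation}
where $c(t)\geq0$ does not depend on the point of $M$. Together with
$\partial_tu=2Wu$, this gives $\partial_t(uW)=4cu\geq0$. So
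$uW\geq\hat W>0$, and $W$ is positive.

Fix $x,y\in M$ and put $D(t)=W(x,t)-W(y,t)$. By \eqref{riccati},
\[
D'=-2\big(W(x,t)+W(y,t)\big)D .
\]
Suppose $D(t_1)>0$ for some $t_1>0$. The equation is linear in $D$, so $D>0$
on $[0,t_1]$. On this interval
\[
\Big(\frac1D\Big)'=2\,\frac{W(x,t)+W(y,t)}{W(x,t)-W(y,t)}\geq2 .
\]
Therefore $1/D(t_1)\geq2t_1$.
\QED

\noindent{\bf Proof of Theorem A}: By Lemmas 3.2 and 4.1, $\theta_{(t)}$ has
zero torsion and positive curvature, so \eqref{lower} holds. Since
$W-W_-\leq\frac1{2t}$,
\[
Z(\theta,\eta)\geq W\Big(\frac1t-\frac1{6t}\Big)=\frac{5W}{6t}>0 .
\]
\QED

\noindent{\bf Proof of Theorem B}: We integrate along paths as in [LY] and
[CC]. By \eqref{heat}, the inequality \eqref{A} can be written as
\[
\frac12\partial_tW+\langle\nabla_bW,\eta\rangle
\geq-\frac W{6t}-\frac18W|\eta|^2 .
\]
This is a pointwise statement in $\eta$. Given a Legendrian path $\gamma$,
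take $\eta=\frac12\dot\gamma(t)$ at the point $\gamma(t)$ and multiply by
$2/W$. We get
\[
\frac d{dt}\log W(\gamma(t),t)\geq-\frac1{3t}
-\frac1{16}|\dot\gamma|^2_{J,\theta_{(t)}} .
\]
Integrating over $[t_1,t_2]$ and optimizing over $\gamma$ gives \eqref{B}.
\QED

\section{Examples of initial conditions}

This section is not needed for the proofs. It shows that the theorems cover
forms of nonconstant curvature, and that a term in $1/t$ is necessary.

On the unit sphere $S^3\subset\mathbb C^2$, let
$\theta_S=i\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j)$ and
$Z_1=\frac1{\sqrt2}(\bar z_1\partial_{z_2}-\bar z_2\partial_{z_1})$. The form
$\theta_S$ has zero torsion and curvature $1$, and its connection form in this
frame vanishes on $\xi$. For $h=|z_1|^2-|z_2|^2$ we have
$h_{,1}=-\sqrt2\,\bar z_1\bar z_2$, and so
\[
h_{,11}=0,\qquad\Delta_bh=-2h,\qquad|\nabla_bh|^2=1-h^2 .
\]
Let $0<\beta<\frac13$. By \eqref{transA} and \eqref{transW}, the weighted form
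$\hat\theta=\theta_S/(1+\beta h)$ has zero torsion and curvature
\[
\hat W=\frac{3(1-\beta^2)}{1+\beta h}-2 .
\]
Thus $\hat W_\pm=1\pm3\beta$, and $\hat W$ is positive and nonconstant. (For
the forms $\theta_S/|az_1+bz_2+c|^2$ in section 5 of the arXiv version of
[CC], formula \eqref{transW} gives the constant curvature $|c|^2-|a|^2-|b|^2$.
This is why we use a different family.)

At a maximum point of $\hat W$, the computation in \eqref{exact} gives
\[
2\hat\Delta_b\hat W+\hat W^2
=-\frac13\hat W_+^2+\frac23\hat W_-(\hat W_-+\hat W_+)
=1-6\beta-3\beta^2 .
\]
This is negative for $\beta$ close to $\frac13$. For such $\beta$, the
quantity $Z(\theta,0)-W/t$ is negative at that point for small $t$, so the
term $W/t$ cannot be removed from \eqref{Z}.

\begin{thebibliography}{CWX}

\bibitem[Cal]{cal}
E. Calabi, {\em Extremal K\"ahler metrics}, Seminar on Differential Geometry,
Ann. of Math. Stud. 102, Princeton Univ. Press (1982), 259-290

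\bibitem[CC]{cc}
S.-C. Chang and J.-H. Cheng, {\em The Harnack estimate for the Yamabe flow on
CR manifolds of dimension 3}, Ann. Global Anal. Geom., 21(2002), 111-121;
arXiv:math/0003197

\bibitem[CCC]{ccc}
H.-D. Cao, S.-C. Chang and C.-W. Chen, {\em On three-dimensional CR Yamabe
solitons}, arXiv:1408.2922

\bibitem[CCW]{ccw}
S.-C. Chang, H.-L. Chiu and C.-T. Wu, {\em The Li-Yau-Hamilton inequality for
Yamabe flow on a closed CR 3-manifold}, Trans. Amer. Math. Soc., 362(2010),
1681-1698

\bibitem[Ch]{ch}
B. Chow, {\em The Yamabe flow on locally conformally flat manifolds with
positive Ricci curvature}, Comm. Pure Appl. Math., 45(1992), 1003-1014

\bibitem[CL]{cl}
J.-H. Cheng and J. M. Lee, {\em The Burns-Epstein invariant and deformation of
CR structures}, Duke Math. J., 60(1990), 221-254

\bibitem[CWX]{cwx}
Q. Chen, Y. Wu and B. Xu, {\em HCMU metrics with cusp singularities and
conical singularities}, arXiv:1302.6655

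\bibitem[Ga]{ga}
V. A. Galaktionov, {\em Invariant subspaces and new explicit solutions to
evolution equations with quadratic nonlinearities}, Proc. Roy. Soc. Edinburgh
Sect. A, 125(1995), 225-246

\bibitem[H1]{h1}
R. S. Hamilton, {\em The Harnack estimate for the Ricci flow}, J. Diff. Geom.,
37(1993), 225-243

\bibitem[H2]{h2}
R. S. Hamilton, {\em The Ricci flow on surfaces}, Contemp. Math., 71(1988),
237-262

\bibitem[JL]{jl}
D. Jerison and J. M. Lee, {\em The Yamabe problem on CR manifolds}, J. Diff.
Geom., 25(1987), 167-197

\bibitem[Ki]{ki}
J. R. King, {\em Exact polynomial solutions to some nonlinear diffusion
equations}, Physica D, 64(1993), 35-65

\bibitem[L1]{l1}
J. M. Lee, {\em The Fefferman metric and pseudohermitian invariants}, Trans.
Amer. Math. Soc., 296(1986), 411-429

\bibitem[L2]{l2}
J. M. Lee, {\em Pseudo-Einstein structures on CR manifolds}, Amer. J. Math.,
110(1988), 157-178

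\bibitem[LY]{ly}
P. Li and S.-T. Yau, {\em On the parabolic kernel of the Schr\"odinger
operator}, Acta Math., 156(1986), 153-201

\bibitem[Ta]{ta}
N. Tanaka, {\em A Differential Geometric Study on Strongly Pseudo-Convex
Manifolds}, Kinokuniya, Tokyo, 1975

\bibitem[We]{we}
S. M. Webster, {\em Pseudohermitian structures on a real hypersurface},
J. Diff. Geom., 13(1978), 25-41

\end{thebibliography}
\end{document}
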